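# A Short Proof of Projective Stationary Reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Feng and Jech that, under Martin's Maximum, every projective stationary set contains a strongly increasing continuous $\in$-chain of length $\omega_1$. The proof closes one countable model under one function. We also shorten the proof that Projective Stationary Reflection is equivalent to the Strong Reflection Principle.

## §0 Introduction

In [3], Feng and Jech isolated the projective stationary subsets of $[H_\kappa]^\omega$. They proved that under Martin's Maximum [5] each such set contains a continuous $\in$-chain of length $\omega_1$, and even a strongly increasing one. They also proved that the existence of continuous $\in$-chains through these sets is equivalent to Todorcevic's Strong Reflection Principle (see [2]).

Their proof of the first theorem forces with countable chains, and has two parts. The first shows that conditions can be extended to any countable length. It uses an auxiliary $\sigma$-closed forcing and Friedman's theorem [6] on closed subsets of stationary sets. The second shows that stationary subsets of $\omega_1$ are preserved. It lifts the given set to a larger structure $H_\lambda$ and builds a chain generic over a countable elementary submodel of that structure.

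The recent accounts [7, 8] still rest on the first part. It can be bypassed by an observation of Moore [12, §3], made for a related forcing: if $\omega_1$ is preserved and the generic chain covers an uncountable set, then long conditions must be dense. The shortest version of the second part that we know is that of Feng, Jech and Zapletal [4, Theorem 4.4(a)], for $\subseteq$-chains. It retains $H_\lambda$, the lifting and the generic chain. Miyamoto [11] gives a different forcing, with finite conditions.

In this paper we dispense with the first part and reduce the second to a single recursion inside $H_\kappa$. The conditions are themselves elements of $H_\kappa$, so all that is needed from the forcing relation can be recorded in one binary function on $H_\kappa$. The definition of projective stationarity then supplies a model closed under that function. Compared with the combination of [4] and [12], there is no larger structure, no lifting theorem and no genericity over a model. The density of long conditions is neither proved nor used.

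The simplification lies in the verification. The forcing, and the idea of putting a model on top of an $\omega$-sequence of conditions, are those of [3]. Our choice of dense sets follows Moore's observation. Closing under a function that chooses extensions is a classical device, familiar from proofs that the club shooting forcing of [1] preserves $\omega_1$.

In section 1, we prove the main theorem in its strongly increasing form.

In section 2, which is independent of that proof, we prove the equivalence with the Strong Reflection Principle.

Undefined notation is as in [9].

## §1 Chains through Projective Stationary Sets

Let $X$ be uncountable. We use the standard description of stationarity: $S\subseteq[X]^\omega$ is **stationary** if, for every countable family of finitary functions on $X$, some member of $S$ is closed under all of them. It is equivalent to consider single functions $X^{<\omega}\to X$. The family may include constants and Skolem functions, so the member of $S$ can be taken to be an elementary submodel containing finitely many prescribed elements.

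Let $\kappa\ge\omega_2$ be regular. A **model** is a countable elementary submodel of $H_\kappa$, which may carry a fixed well ordering. Every countable subset of $H_\kappa$ is an element of $H_\kappa$, and every countable element of a model is a subset of that model.

An increasing continuous $\in$-chain, or **chain** for short, is a sequence $\langle N_\alpha\mid\alpha<\gamma\rangle$ of models such that $N_\alpha\in N_\beta$ for $\alpha<\beta<\gamma$, and $N_\beta=\bigcup_{\alpha<\beta}N_\alpha$ for limit $\beta<\gamma$. It is **strongly increasing** if $\langle N_\beta\mid\beta<\alpha\rangle\in N_{\alpha+1}$ whenever $\alpha+1<\gamma$. It is a chain **through** $S$ if all its terms belong to $S$.

**Definition 1.1** A set $S\subseteq[H_\kappa]^\omega$ is **projective stationary** if
$$S_T=\{N\in S\mid N\cap\omega_1\in T\}$$
is stationary for every stationary $T\subseteq\omega_1$.

The definition in [3] asks that $\{N\cap\omega_1\mid N\in S\cap C\}$ contain a club for every club $C$. This is the same requirement, since a subset of $\omega_1$ contains a club exactly when it meets every stationary set.

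**Projective Stationary Reflection:** *For all regular $\kappa\ge\omega_2$ and all projective stationary $S\subseteq[H_\kappa]^\omega$, there is a chain of length $\omega_1$ through $S$.*

**Martin's Maximum:** *If forcing with $P$ preserves stationary subsets of $\omega_1$, then any $\aleph_1$ dense subsets of $P$ are met by a single filter.*

**Theorem 1.1** *Assume Martin's Maximum. If $\kappa\ge\omega_2$ is regular and $S\subseteq[H_\kappa]^\omega$ is projective stationary, then there is a strongly increasing chain of length $\omega_1$ through $S$. In particular, Projective Stationary Reflection holds.*

**Proof** Let $P$ consist of the strongly increasing chains through $S$ of countable successor length, ordered by extension. Write $N_p$ for the last term of $p$. Note that $P\subseteq H_\kappa$, and that

$$\text{for all } p\in P \text{ and } x\in H_\kappa \text{ there is } q\le p \text{ with } x\in N_q. \tag{$*$}$$

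Indeed, append to $p$ any model in $S$ containing $p$ and $x$. Such a model contains every term and every initial segment of $p$.

**Claim** *$P$ preserves stationary subsets of $\omega_1$.*

Let $T\subseteq\omega_1$ be stationary, let $p_0\in P$, and let $\dot h$ name a function from $\omega_1^V$ to $\omega_1^V$. It suffices to find an infinite $\delta\in T$ and a $q\le p_0$ forcing that $\delta$ is closed under $\dot h$. (This shows both that $\omega_1$ is preserved and that $T$ meets every club of the extension.)

For $p\in P$ and $x\in H_\kappa$, choose $f(p,x)\le p$ such that
$$x\in N_{f(p,x)},\qquad\text{and, if } x\in\omega_1,\quad f(p,x)\Vdash\dot h(x)\in N_{f(p,x)}.$$
This is possible by $(*)$: when $x\in\omega_1$, first decide $\dot h(x)$ and then apply $(*)$ to the pair consisting of $x$ and that value.

Since $S_T$ is stationary, there is a model $N\in S$ that contains $p_0$, is closed under $f$, and has $\delta=N\cap\omega_1\in T$. Enumerate $N=\{x_n\mid n<\omega\}$ and put
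$$p_{n+1}=f(p_n,x_n).$$
Each $p_n$ lies in $N$, so its terms are both elements and subsets of $N$. As $x_n\in N_{p_{n+1}}$, the union of the terms of $\bigcup_n p_n$ is exactly $N$. There is no last term, since it would equal $N$ and belong to $N$. Hence appending $N$ to $\bigcup_n p_n$ gives a condition $q$ below every $p_n$. Each $\xi<\delta$ is some $x_n$, so $q\Vdash\dot h(\xi)\in N\cap\omega_1=\delta$. This proves the claim.

By $(*)$ and Martin's Maximum, some filter $G$ meets $\{p\in P\mid\xi\in N_p\}$ for every $\xi<\omega_1$. Then $\bigcup G$ is a strongly increasing chain through $S$ of length at most $\omega_1$. Its terms are countable and cover $\omega_1$, so its length is $\omega_1$. $\square$

## §2 The Strong Reflection Principle

For models $N$ and $M$ of $H_\theta$, write $N\sqsubseteq M$ if $N\subseteq M$ and $N\cap\omega_1=M\cap\omega_1$. Todorcevic's principle is the following.

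**Strong Reflection Principle:** *Let $\lambda$ be an uncountable cardinal, $S\subseteq[\lambda]^\omega$, $\theta>\lambda$ regular, and $a\in H_\theta$. Then there is a chain of length $\omega_1$ of models of $H_\theta$ containing $a$, each term $N$ of which satisfies*

$$N\cap\lambda\in S\iff M\cap\lambda\in S\text{ for some model }M\sqsupseteq N. \tag{$**$}$$

The forward implication in $(**)$ always holds, with $M=N$. The case of countable $\lambda$ is omitted because it is trivial: any chain whose first term contains $a$ and $\lambda$ will do.

Here we do need the usual lifting lemma of Menas [10], and we include its proof.

**Lemma 2.1** *If $X\subseteq Y$ are uncountable and $S\subseteq[X]^\omega$ is stationary, then $\{N\in[Y]^\omega\mid N\cap X\in S\}$ is stationary.*

**Proof** Fix countably many finitary functions on $Y$. Each term $t$ built from them gives a function on $X$, which agrees with $t$ when the value lies in $X$ and takes a fixed value otherwise. Let $x\in S$ be closed under all these functions, and let $N$ be the closure of $x$ under the original ones. Every element of $N$ is the value of a term at arguments from $x$, so $N\cap X=x$. $\square$

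In the next proof, the derivation of Projective Stationary Reflection is that of [3]. For the converse, [3] and [4] enlarge a model of a still larger structure and compute the trace of the resulting Skolem hull. We only ask whether $S_T$ is stationary. The negative case rests on a remark that appears after Definition 5.1 of [4].

**Theorem 2.1** *Projective Stationary Reflection and the Strong Reflection Principle are equivalent.*

**Proof** Assume Projective Stationary Reflection, and let $\lambda,S,\theta,a$ be given. Let $S^*$ be the set of models of $H_\theta$ that contain $a$ and satisfy $(**)$. It is enough to show that $S^*$ is projective stationary. Fix a stationary $T\subseteq\omega_1$, and let $S_T=\{x\in S\mid x\cap\omega_1\in T\}$.

Suppose that $S_T$ is stationary in $[\lambda]^\omega$. By Lemma 2.1, stationarily many models $N$ contain $a$ and have $N\cap\lambda\in S_T$. For these $N$, we have $N\cap\omega_1\in T$ and both sides of $(**)$ are true.

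Otherwise, fix $g:\lambda^{<\omega}\to\lambda$ under which no member of $S_T$ is closed. Note that $g\in H_\theta$. By Lemma 2.1 with $X=\omega_1$, stationarily many models $N$ contain $a$ and $g$ and have $N\cap\omega_1\in T$. If $M\sqsupseteq N$ for such an $N$, then $M\cap\lambda$ is closed under $g$ and $M\cap\omega_1\in T$, so $M\cap\lambda\notin S$. Thus both sides of $(**)$ are false.

In either case $\{N\in S^*\mid N\cap\omega_1\in T\}$ is stationary, as required.

Now assume the Strong Reflection Principle, and let $S\subseteq[H_\kappa]^\omega$ be projective stationary. Put $\lambda=|H_\kappa|$ and $\theta=\lambda^+$, and fix a bijection $\pi:\lambda\to H_\kappa$. Let $a$ be the pair consisting of $\pi$ and the structure $H_\kappa$. Every model $M$ of $H_\theta$ containing $a$ satisfies
$$M\cap H_\kappa=\pi''(M\cap\lambda)\qquad\text{and}\qquad M\cap H_\kappa\prec H_\kappa.$$
Apply the principle to $\{x\in[\lambda]^\omega\mid\pi''x\in S\}$ and $a$, obtaining a chain $\langle N_\alpha\mid\alpha<\omega_1\rangle$. Let
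$$E=\{\alpha<\omega_1\mid N_\alpha\cap H_\kappa\in S\}.$$

Let $T\subseteq\omega_1$ be stationary. By Lemma 2.1, there is a model $M$ of $H_\theta$ that has the chain as an element, with $M\cap H_\kappa\in S$ and $\delta=M\cap\omega_1\in T$. For $\alpha<\delta$ we have $N_\alpha\in M$, so $N_\delta\subseteq M$ by continuity. The ordinals $N_\alpha\cap\omega_1$ increase strictly with $\alpha$, so $N_\delta\cap\omega_1\ge\delta$. Therefore $N_\delta\sqsubseteq M$, and $(**)$ gives $\delta\in E$.

So $E$ meets every stationary set, and hence contains a club $C$. For $\alpha<\beta$, the set $N_\alpha\cap H_\kappa$ belongs to $N_\beta$ by elementarity, and to $H_\kappa$ because it is a countable subset of $H_\kappa$. Since $C$ is closed, the models $N_\alpha\cap H_\kappa$ for $\alpha\in C$, listed in increasing order, form a chain of length $\omega_1$ through $S$. $\square$
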